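\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}

\title{A short solution of the prudent walk model of polymer adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-sided prudent walks above an attractive surface form a model of polymer adsorption in which all four lattice directions are used. Beaton and Iliev found its generating function by the iterated kernel method. We give a shorter proof of their theorem, with all of the algebra done by hand. The walks of a given height which end on the right side of their bounding box obey a product formula, and this formula replaces the elimination between roots of the kernel. It also determines the dominant singularities, confirming the conjectured free energies and the first-order adsorption transition.
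\end{abstract}

\section{Introduction}

A long polymer tethered to an attractive wall is commonly represented by a self-avoiding walk on the square lattice which starts at the origin and never goes below the horizontal axis, called the \emph{surface}~\cite{HTW}. A walk with $n$ steps, $\nu$ of them in the surface, has \emph{weight} $z^na^\nu$. Summing the weights over a class of walks gives a generating function $\sum_n Z_n(a)z^n$, whose radius of convergence $z_{\rm c}(a)$ determines the free energy
\[F(a)=\limsup_{n\to\infty}\frac1n\log Z_n(a)=-\log z_{\rm c}(a).\]
The polymer is adsorbed when the density $aF'(a)$ of surface steps is positive. The transition to this phase is \emph{first-order} if the density jumps.

\subsection{Exactly solved models}

The classical solvable models forbid one or more step directions. A \emph{partially directed} walk, for example, alternates E steps with vertical runs, and a run from altitude $k$ to altitude $j$ has weight $z^{|j-k|}$. Linear systems built from these weights reduce to second-order recurrences. This device is familiar from solid-on-solid models; see Temperley~\cite{Tem} and Privman and \v{S}vraki\'c~\cite{PS}. Partially directed walks crossing a strip were counted in several ways by Bacher and Bousquet-M\'elou~\cite{BBM}.

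\subsection{Prudent walks}

A walk is \emph{prudent} if none of its steps points at an earlier vertex, however distant. Its \emph{box} is the smallest lattice rectangle containing it, and it is \emph{2-sided} if after every step it stands on the top or right side of its current box. The enumeration of prudent walks began with Pr\'ea~\cite{Prea}, and the 2-sided class in the full plane was solved by Duchi~\cite{Duchi} and Bousquet-M\'elou~\cite{BM}.

Beaton and Iliev~\cite{BI} added the surface and solved the resulting model. Their proof, the only one we know of, starts from two coupled equations for series $R(u,v)$ and $T(u,v)$, containing five unknown specialisations of these series. Three are eliminated by preliminary substitutions and a fourth by combining two roots of a kernel. The resulting expressions in algebraic functions are then brought to factored form by a simplification which is not displayed.

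We keep the decomposition at inflating steps and the one-variable treatment of the top side from~\cite{BM,BI}, but handle the right side differently. At a fixed height, the equations for that side can be read from the surface upwards, and they do not involve the height until the corner is reached. Their solution is therefore a multiple of one explicit sequence (Lemma~\ref{lem:right}). Inserting it into the relation supplied by the top side gives the recursion of~\cite{BI} directly in factored form, with no system left to solve.

Lemma~\ref{lem:right} is a strip calculation of the classical kind: at $a=1$, the ratio $r_h/m_h$ in it is the series of~\cite[Proposition~3]{BBM}. The view of a prudent walk as a succession of partially directed excursions along the sides of its box is also used by Beffara, Friedli and Velenik~\cite{BFV} and by P\'etr\'elis, Sun and Torri~\cite{PST}.

Section~\ref{sec:gf} contains the whole proof of the theorem of Beaton and Iliev, and relies on no outside results. Sections~\ref{sec:sing} and~\ref{sec:order} are an application of the product formula to the critical behaviour conjectured in~\cite{BI}.

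\section{Generating functions}\label{sec:gf}

From now on \emph{walk} means a 2-sided prudent walk above the surface. Its \emph{height} is that of its box, and \emph{the corner} is the NE corner of the box. If a walk ends at distance $i$ from the corner and at altitude $j$, multiply its weight by $u^iv^j$. Let $W(u,v)$ be the sum of these weights over all walks, and let $R(u,v)$ and $T(u,v)$ be the sums over walks ending on the right side and on the top. These are formal power series in $z$ with polynomial coefficients. Substitutions into identities between them are made after clearing denominators.

As in~\cite{BI}, put
\[L(u,v)=1-\frac{zuv(1-z^2)}{(u-z)(1-zu)},\qquad M(u,v)=1-\frac{zuv(1-z^2)}{(u-zv)(v-zu)},\]
and let
\[\lambda=\lambda(v)=\frac{1+z^2-zv+z^3v-\sqrt{(1+z^2-zv+z^3v)^2-4z^2}}{2z}=z+z^2v+O(z^3)\]
be the power series with $L(\lambda,v)=0$. With $\Lambda=\lambda(1)$ we have
\begin{equation}\label{eq:quad}
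(x-z)(1-zx)-z(1-z^2)x=-z(1-\Lambda x)(1-x/\Lambda).
\end{equation}
We use the abbreviations
\begin{equation}\label{eq:kappa}
b=(1-a)(1-z^2)-z,\qquad \mathcal J=1+b\Lambda,\qquad
\kappa=1-z-z^2+\Lambda=\frac{\Lambda-z}{z\Lambda}=\frac{1-z^2}{1-z\Lambda}.
\end{equation}
The last two equalities come from comparing coefficients of $x$ in~\eqref{eq:quad} and from setting $x=\Lambda$.

An \emph{N-move} is a step N from the top side, followed by a straight horizontal run which does not pass the right side. An \emph{E-move} is a step E from the right side, followed by a straight vertical run which passes neither the top nor the surface. Runs may be empty.

\begin{lem}\label{lem:moves}
The walks are exactly the paths consisting of a run of W steps followed by a sequence of moves, and this decomposition is unique.
\end{lem}

\begin{proof}
Each step of a move either leaves the box or follows a new row or column, so these paths are prudent and 2-sided. Conversely, cut a walk before each \emph{inflating} step, meaning one which shifts the top or right side. Only W steps can precede the first cut. After an inflating N step, the walk runs along the top until the next cut. Indeed, by 2-sidedness a step S could only be taken along the right side, where it would point at an earlier vertex. The same argument applies after an inflating E step.
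\end{proof}

Call a walk a \emph{north walk} if it ends with an N-move, and an \emph{east walk} if it ends with an E-move or is empty. The only other walks are the nonempty W runs. Let $X=X(v)$ and $Y=Y(v)$ count, respectively, the east and north walks which end at the corner.

One identity describes the runs on both sides. Given $g(x)=\sum_{k\ge0}g_kx^k$, put $f_j=\sum_k z^{|j-k|}g_k$ and $f(x)=\sum_{j\ge0}f_jx^j$. Then $f_0=g(z)$ and
\begin{equation}\label{eq:run}
f(x)=\frac{(1-z^2)x}{(x-z)(1-zx)}\,g(x)-\frac{z}{x-z}\,f_0 .
\end{equation}
To see this it suffices to take $g(x)=x^k$, for which $f(x)=\frac{x^{k+1}-z^{k+1}}{x-z}+\frac{zx^{k+1}}{1-zx}$.

\begin{lem}\label{lem:top}
We have $Y=zvT(z,v)$ and
\begin{gather}
L(u,v)T(u,v)=X+\frac{zau}{1-zau}-\frac{zY}{u-z},\label{eq:top}\\
1+zY-(\lambda-z)X=\sigma(v),\qquad\text{where}\quad \sigma(v)=1+\frac{za\lambda(\lambda-z)}{1-za\lambda}.\label{eq:corner}
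\end{gather}
\end{lem}

\begin{proof}
Take $g(u)=zvT(u,v)$ in~\eqref{eq:run}. Then $f(u)$ counts north walks, so $f_0=Y$ and $f(u)=T(u,v)-X-zau/(1-zau)$. This gives~\eqref{eq:top}, and setting $u=\lambda$ gives~\eqref{eq:corner}.
\end{proof}

For the right side, write
\[R(u,0)=\sum_{h\ge0}r_hu^h,\qquad 1+zY=\sum_{h\ge0}m_hv^h,\qquad \frac{1+bx}{(1-\Lambda x)(1-x/\Lambda)}=\sum_{j\ge0}p_jx^j .\]
By partial fractions,
\begin{equation}\label{eq:p}
(1-\Lambda^2)\,p_j=\mathcal J\,\Lambda^{-j}-\Lambda(\Lambda+b)\,\Lambda^{j}.
\end{equation}

\begin{lem}\label{lem:right}
For $0\le j\le h$, the east walks of height $h$ which end at altitude $j$ have total weight $r_hp_j$. In particular $X=\sum_h r_hp_hv^h$. Moreover,
\begin{equation}\label{eq:m}
m_h=r_h\,\frac{z(p_{h+1}-zp_h)}{1-z^2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $h$, and let $g_k$ count the east walks of height $h$ which end at altitude $k$ and have no final vertical run. For $j\le h$ the required weight is then $f_j$, and $f_0=r_h$. For $j\ge h$ we have $f_j=z^{j-h}f_h$. A walk counted by $g$ is empty, or arises by adding an E step to an east walk or to a north walk at the corner. Hence
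\begin{equation}\label{eq:g}
g(x)=z\sum_{j=0}^hf_jx^j+z(a-1)r_h+m_hx^h .
\end{equation}
Modulo $x^{h+1}$, the sum here is $f(x)$. Insert~\eqref{eq:g} into~\eqref{eq:run}, clear denominators and use~\eqref{eq:quad}:
\[(1-\Lambda x)(1-x/\Lambda)\,f(x)\equiv(1+bx)\,r_h-\frac{1-z^2}{z}\,m_hx^{h+1}\pmod{x^{h+2}}.\]
Dividing by the quadratic gives $f_j=r_hp_j$ for $j\le h$, and $f_{h+1}=r_hp_{h+1}-(1-z^2)m_h/z$. Since $f_{h+1}=zf_h$, this proves~\eqref{eq:m}.
\end{proof}

The next two results are Proposition~1 and Theorem~1 of~\cite{BI}.

\begin{prop}\label{prop:loops}
As a formal power series in $z$,
\begin{equation}\label{eq:sum}
R(u,0)=\sum_{n\ge0}\mathcal H(u\Lambda^{2n})\prod_{k=0}^{n-1}\mathcal I(u\Lambda^{2k}),
\end{equation}
where, with $\lambda$ evaluated at $v=q\Lambda$,
\[\mathcal H(q)=\frac{(1-z^2)(1-\Lambda^2)\bigl(1-za(1+z)\lambda+za\lambda^2\bigr)}{\mathcal J\,(1-z\Lambda)(1-za\lambda)(1-\kappa\lambda)},\qquad
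\mathcal I(q)=\frac{(\Lambda-z)(\Lambda+b)\bigl(z-(1-z\Lambda)\lambda\bigr)}{z\,\mathcal J\,(1-z\Lambda)(1-\kappa\lambda)}.\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:right}, equation~\eqref{eq:corner} reads
\[\sum_{h\ge0}r_hv^h\left[\frac{z(p_{h+1}-zp_h)}{1-z^2}-(\lambda-z)p_h\right]=\sigma(v).\]
For $x=\Lambda^{\pm1}$, equation~\eqref{eq:quad} gives $\frac{z(x-z)}{1-z^2}=\frac{z}{1-zx}-z$. So a term $x^h$ in $p_h$ contributes $x^h\bigl(\frac{z}{1-zx}-\lambda\bigr)$ to the bracket. Take the two terms in~\eqref{eq:p} and put $v=u\Lambda$:
\[\mathcal J\Bigl(\frac1\kappa-\lambda\Bigr)R(u,0)-\Lambda(\Lambda+b)\Bigl(\frac{z}{1-z\Lambda}-\lambda\Bigr)R(u\Lambda^2,0)=(1-\Lambda^2)\,\sigma(u\Lambda).\]
Since $\kappa=(1-z^2)/(1-z\Lambda)$ and $\kappa\Lambda=(\Lambda-z)/z$, division by the first coefficient gives
\[R(u,0)=\mathcal H(u)+\mathcal I(u)R(u\Lambda^2,0).\]
Now $(\Lambda-z)/z=O(z)$, and all the other factors in the denominators have constant term $1$. Thus $\mathcal H$ and $\mathcal I$ are power series with $\mathcal I=O(z)$, and iteration yields~\eqref{eq:sum}.
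\end{proof}

\begin{thm}\label{thm:main}
With $\lambda=\lambda(v)$ and $D=(u-zv)(v-zu)$, let
\begin{gather*}
A(u,v)=\frac{v\bigl((1-z^2)u-za\lambda(u-zv)\bigr)}{D\,(1-za\lambda)},\qquad B(u,v)=-\frac{zu(u+bv)}{D},\\
C(u,v)=\frac{zv\bigl(\lambda(u-zv)-zu\bigr)}{(\lambda-z)(u-zv)}.
\end{gather*}
Then
\begin{align}
R(u,v)&=\frac{A(u,v)+B(u,v)R(u,0)+C(u,v)T(z,v)}{M(u,v)},\label{eq:R}\\
T(u,v)&=\frac1{L(u,v)}\left[\frac1{1-zau}-\frac1{1-za\lambda}+z^2v\Bigl(\frac1{\lambda-z}-\frac1{u-z}\Bigr)T(z,v)\right],\label{eq:T}\\
T(z,v)&=-\frac{A(v\Lambda,v)+B(v\Lambda,v)R(v\Lambda,0)}{C(v\Lambda,v)},\label{eq:Tz}
\end{align}
where $R(\cdot,0)$ is the series~\eqref{eq:sum}. The generating function of all walks is
\[W(u,v)=R(u,v)+T(u,v)-T(0,v).\]
\end{thm}

\begin{proof}
Subtracting from~\eqref{eq:top} its value at $u=\lambda$ gives~\eqref{eq:T}.

Next take $f$ and $g$ from the proof of Lemma~\ref{lem:right}, put $x=v/u$ in~\eqref{eq:run}, multiply by $u^h$ and sum over $h$. The terms of $f$ with $j\le h$ sum to $R(u,v)-Y$, those with $j>h$ form geometric series, and $g$ is given by~\eqref{eq:g}. We get
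\[R(u,v)-Y+\frac{zvX}{u-zv}=\frac{(1-z^2)uv}{D}\bigl(1+zR(u,v)+z(a-1)R(u,0)\bigr)-\frac{zuR(u,0)}{v-zu}.\]
By~\eqref{eq:corner}, $X=zY/(\lambda-z)-za\lambda/(1-za\lambda)$. Therefore
\begin{multline*}
M(u,v)R(u,v)=\left[\frac{(1-z^2)uv}{D}+\frac{z^2av\lambda}{(u-zv)(1-za\lambda)}\right]\\
+B(u,v)R(u,0)+\left[1-\frac{z^2v}{(u-zv)(\lambda-z)}\right]Y .
\end{multline*}
Over common denominators, the brackets are $A(u,v)$ and $C(u,v)/(zv)$. This is~\eqref{eq:R}.

At $u=v\Lambda$ we have $M=L(\Lambda,1)=0$, while $C\neq0$ because $\lambda(\Lambda-z)-z\Lambda=-z^2+O(z^3)$. This gives~\eqref{eq:Tz}. Finally, the walks counted by both $R$ and $T$ are those ending at the corner, and they contribute $T(0,v)$.
\end{proof}

\section{Dominant singularities}\label{sec:sing}

Fix $a>0$. In the terminology of~\cite{BI}, $W(1,1)$ counts \emph{tails} and $W(1,0)$ counts \emph{loops}. Their dominant singularities were left as Conjectures~1 and~2 there, because the convergence of~\eqref{eq:sum} is hard to control. Lemma~\ref{lem:right} lets us work with positive quantities instead.

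The series $y=\lambda-z$ satisfies $y=zv(z+y)/\bigl(1-zy/(1-z^2)\bigr)$, so its coefficients are nonnegative. The discriminant in $\Lambda$ is $(1-z^4)(1-2z-z^2)$. Hence $\Lambda$ converges up to $z_0=\sqrt2-1$, where it equals $1$, and $z<\lambda(v)\le\Lambda<1$ for $0<z<z_0$ and $0<v\le1$. Put
\[\theta(z)=\frac{\Lambda-z}{z},\qquad \gamma(z,v)=\theta(z)\,\frac{\lambda(v)-z}{z}.\]
On $(0,z_0)$ the function $\theta$ increases from $0$ to $\sqrt2$, while $\gamma(z,1)$ and $\gamma(z,\Lambda)$ increase from $0$ to $2$. We may therefore define $z_1^t$, $z_1^\ell$ and $z_2(a)$ as the solutions in this interval of
\[\gamma(z,1)=1,\qquad \gamma(z,\Lambda)=1,\qquad (a-1)\theta(z)=1,\]
respectively. When $a\le1+1/\sqrt2$ the last equation has no solution there, and we set $z_2(a)=z_0$.

\begin{thm}\label{thm:sing}
The radius of convergence of $W(1,1)$ is $\min\{z_1^t,z_2(a)\}$, and that of $W(1,0)$ is $\min\{z_1^\ell,z_2(a)\}$.
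\end{thm}

\begin{proof}
The $p_j$ are Laurent polynomials in $z$, since $\Lambda+1/\Lambda$ is one. By~\eqref{eq:kappa} we have $b=\kappa-\Lambda-a(1-z^2)$ and $\kappa\Lambda=\theta$, and so
\[\mathcal J=(1-z\Lambda)\bigl(1-(a-1)\theta\bigr).\]
We distinguish two cases according to the sign of $\mathcal J$.

\smallskip\noindent{\bf Case 1: $z_2(a)<z<z_0$.} Here $\mathcal J<0$, so $p_h<0$ for large $h$ by~\eqref{eq:p}. But $r_h$ and $r_hp_h$ are both nonzero series with nonnegative coefficients. Thus $r_h$ diverges at $z$, and so do $W(1,0)$ and $W(1,1)$.

\smallskip\noindent{\bf Case 2: $0<z<z_2(a)$.} Here $p_{h+1}-\Lambda p_h=\mathcal J\Lambda^{-h-1}>0$, so $p_{h+1}>zp_h>0$ by induction. In particular $za<1$, because $p_1-zp_0=(1-z^2)(1-za)/z$. Hence $\sigma(v)$ converges for $0\le v\le1$. Writing $\sigma_h$ and $\lambda_h$ for the coefficients of $v^h$ in $\sigma$ and $\lambda$, we can express~\eqref{eq:corner} as
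\begin{equation}\label{eq:renewal}
m_h=\sigma_h+\sum_{k<h}\lambda_{h-k}\,r_kp_k .
\end{equation}
If $r_0,\dots,r_{h-1}$ converge on $(0,z_2(a))$, then so does $m_h$. Equation~\eqref{eq:m} then continues $r_h$ analytically along this interval, so $r_h$ converges there by Pringsheim's theorem (see the Appendix). By induction, all $r_h$ and $m_h$ are finite and positive at $z$.

By~\eqref{eq:p}, $\Lambda^hp_h$ has a positive limit as $h\to\infty$. Hence~\eqref{eq:m} gives
\begin{equation}\label{eq:limit}
\frac{r_hp_h}{m_h}\longrightarrow\frac{(1-z^2)\Lambda}{z(1-z\Lambda)}=\frac{\theta}{z}.
\end{equation}
Let $0<v\le1$ and $G(v)=\sum_hm_hv^h$. Suppose that $\gamma=\gamma(z,v)\ne1$, and choose $\gamma'$ strictly between $\gamma$ and $1$. Multiplying~\eqref{eq:renewal} by $v^h$, summing and using~\eqref{eq:limit}, we find
\begin{align*}
\sum_{h\le n}m_hv^h&\le c+\gamma'\sum_{h\le n}m_hv^h&&\text{for all $n$, if $\gamma<1$},\\
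\sum_{h\ge n}m_hv^h&\ge \gamma'\sum_{h\ge n}m_hv^h&&\text{for large $n$, if $\gamma>1$},
\end{align*}
with $c$ independent of $n$. So $G(v)$ is finite if $\gamma<1$ and infinite if $\gamma>1$.

By~\eqref{eq:limit}, $r_h$ is of order $m_h\Lambda^h$. Thus $W(1,0)=\sum_hr_h+za/(1-za)$ is finite exactly when $G(\Lambda)$ is. Similarly $r_h(p_0+\dots+p_h)$ is of order $m_h$, so the east walks have finite total weight exactly when $G(1)$ is finite. Every walk is an east walk or a W run followed by a sequence of N-moves, and the N-moves available from any position have total weight at most $z(1+z)/(1-z)<1$. Thus $W(1,1)$ is finite exactly when $G(1)$ is. The thresholds in Case~2 are therefore $z_1^\ell$ and $z_1^t$, and together with Case~1 this proves the theorem.
\end{proof}

These are the values predicted in~\cite{BI}. At $z_1^t$ we have $\Lambda=2z$, and at $z_2(a)<z_0$ we have $\Lambda=az/(a-1)$. As $\Lambda$ is a root of~\eqref{eq:quad}, these points satisfy, respectively,
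\[1-2z-2z^2+2z^3=0\qquad\text{and}\qquad 1-a-a(1-a)z+az^2+a(1-a)z^3=0 .\]
The equation for $z_1^\ell$ is equivalent to $1-\kappa\lambda(\Lambda)=0$, which is the singular factor identified for loops in~\cite[Section~4.2]{BI}. Numerically, $z_1^t\approx0.403032$ and $z_1^\ell\approx0.412095$.

\section{Order of the adsorption transition}\label{sec:order}

Let $z_1$ stand for $z_1^t$ or $z_1^\ell$. The two branches in Theorem~\ref{thm:sing} meet at $a_{\rm c}=1+1/\theta(z_1)$. This gives $a_{\rm c}=2$ for tails and $a_{\rm c}\approx1.82476$ for loops. (We do not rederive the polynomial of degree ten recorded in~\cite{BI} for the latter number.)

For $a<a_{\rm c}$ the free energy is constant and the density is zero. For $a>a_{\rm c}$, differentiating $\theta(z_2(a))=1/(a-1)$ gives
\[aF'(a)=\frac{\theta(1+\theta)}{z\,\theta'}\bigg|_{z=z_2(a)} .\]
Since $0<z_1<z_0$, the derivative $\theta'(z_1)$ is finite and positive. The density therefore has a positive limit as $a$ decreases to $a_{\rm c}$, and the transition is first-order for both tails and loops.

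\section{Conclusion}

On the right side of the box, the weight of adsorbing 2-sided prudent walks splits into a factor depending on the height and a factor depending on the altitude of the endpoint. The second factor is a sum of two exponentials, and these produce the two terms of the recursion behind the solution of Beaton and Iliev. The coefficient $\mathcal J$ of the growing exponential cannot be negative where the generating function converges, and its zero gives the free energy of the adsorbed phase.

\appendix
\section*{Appendix}

The following classical result is used only in Section~\ref{sec:sing}.

\begin{thm*}[Pringsheim; Theorem IV.6 of~\cite{FS}]
If a power series has nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$, then its sum has a singularity at $z=\rho$.
\end{thm*}

\end{document}
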